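\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MRes}{\textup{M-Res}}
\newcommand{\MWE}{\textup{M-ResW}_{\exists}}
\newcommand{\MWU}{\textup{M-ResW}_{\forall}}
\newcommand{\MWEU}{\textup{M-ResW}_{\exists\forall}}
\newcommand{\QRes}{\textup{Q-Res}}
\newcommand{\QURes}{\textup{QU-Res}}
\newcommand{\LDQ}{\textup{LD-Q-Res}}
\newcommand{\LQU}{\textup{LQU-Res}}
\newcommand{\LQUp}{\textup{LQU}^{+}\textup{-Res}}
\newcommand{\Exp}{\forall\textup{Exp+Res}}
\newcommand{\IR}{\textup{IR}}
\newcommand{\IRM}{\textup{IRM}}
\newcommand{\Pairs}{\textup{Pairs}}
\newcommand{\GEq}{\textup{GEq}}
\newcommand{\HGEq}{\textup{H-GEq}}
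\newcommand{\Mon}{\textup{Mon}}
\newcommand{\Lock}{\textup{Lock}}
\newcommand{\chk}{\operatorname{chk}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\zero}{\mathbf{0}}

\title{QBF Merge Resolution is incomparable and unnatural,\\ even with weakening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Merge Resolution ($\MRes$) is a proof system for false QBFs whose lines carry partial strategies. Mahajan and Sood proved that neither $\LQUp$ nor $\IRM$ simulates it, and that it is not closed under restrictions. They left open whether $\MRes$ simulates $\LDQ$ or $\IRM$, whether strategy weakening adds power, and whether existential weakening or both weakenings restore closure under restrictions. We show that the answer is no in each case.

Even with both weakenings, $\MRes$ simulates neither $\QRes$ nor $\Exp$. Consequently, all four variants of $\MRes$ are incomparable with each of $\QRes$, $\QURes$, $\LDQ$, $\LQU$, $\LQUp$, $\Exp$, $\IR$ and $\IRM$. The two weakenings give incomparable systems. Finally, one family of formulas has polynomial-size $\MRes$ refutations, while a restriction of it is hard even with both weakenings. So none of the four variants is natural. All these separations are exponential and hold for general dag-like refutations. The main tool is a random walk on the refutation that may give different values to the same variable at different times.
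\end{abstract}

\section{Introduction}

Much of what is known about the limits of SAT solvers comes from resolution: a run of a clause-learning solver on an unsatisfiable formula yields a resolution refutation, so size lower bounds give running time lower bounds. For Quantified Boolean Formulas (QBFs), no single system plays this role. The reduction-based systems $\QRes$, $\QURes$, $\LDQ$, $\LQU$ and $\LQUp$ \cite{KKF95,Gel12,BJ12,BWJ14} delete universal literals when the prefix permits it. The expansion-based systems $\Exp$, $\IR$ and $\IRM$ \cite{JM15,BCJ19} instantiate the universal variables. The weakest systems of the two kinds are $\QRes$ and $\Exp$, and the strongest are $\LQUp$ and $\IRM$.

Merge Resolution ($\MRes$), due to Beyersdorff, Blinkhorn and Mahajan \cite{BBM21}, takes a third approach. Each line stores a branching program, called a merge map, for every universal variable. Resolution is allowed when the maps for the variables left of the pivot match. Mahajan and Sood \cite{MS24} showed that neither $\LQUp$ nor $\IRM$ simulates $\MRes$. They also studied the systems $\MWE$, $\MWU$ and $\MWEU$, which add existential clause weakening, strategy weakening, or both. They proved that existential weakening gives an exponential speed-up, and that strategy weakening does so for regular refutations. They further proved that $\MRes$ and $\MWU$ are not closed under restrictions, that is, not \emph{natural} in the sense of \cite{BKS04}. The naturalness of $\MWE$ and $\MWEU$ was their main open problem.

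Less is known about what $\MRes$ fails to simulate. Beyersdorff et al.\ \cite{BBMPS24} showed that the KBKF-lq formulas are hard for $\MRes$, so it does not simulate $\QURes$. This lower bound extends to $\MWU$, but the formulas are easy for $\MWE$ \cite{MS24}. An advantage of $\QRes$ or $\Exp$ was known only over tree-like and regular $\MRes$ \cite{BBMPS24}, and over regular systems with other representations of strategies \cite{CS23}. It thus remained possible that $\MRes$ simulates $\IRM$, and that $\MWE$ simulates all eight systems above. We know of no earlier lower bounds for $\MWE$ or $\MWEU$ apart from propositional ones.

In this paper we complete the comparison. We give a family with short $\QRes$ refutations and a family with short $\Exp$ refutations, both exponentially hard for $\MWEU$. It follows that each of the four Merge Resolution systems is incomparable with each of the eight systems above (Theorem~\ref{thm:incomparable}). For $\MRes$ and $\MWU$, a single family with one universal variable suffices, and its short refutations are tree-like (Theorem~\ref{thm:pairs}).

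We then answer the two questions about weakening. The system $\MWE$ does not simulate $\MWU$ (Theorem~\ref{thm:weakenings}); in particular, strategy weakening adds exponential power to $\MRes$ without any regularity assumption. Moreover, all four systems are unnatural (Theorem~\ref{thm:unnatural}).

The lower bounds of \cite{BBM21,BBMPS24,MS24} walk from the last line of a refutation towards the axioms, guided by an assignment. We use such walks too. The additional idea is to let a walk toss a fresh coin at each pivot, even if it has met that variable before. Comparing the probabilities with which two merge maps reach their leaves then shows that certain maps must be built in step with each other (Lemma~\ref{lem:sync}).

Table~\ref{tab:results} lists the separating formulas.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline
Family & Polynomial size in & Exponential size in & Section\\
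\hline
$\Pairs$ & tree-like $\QRes$, tree-like $\Exp$ & $\MWU$ & \ref{sec:pairs}\\
$\GEq$ & $\QRes$ & $\MWEU$ & \ref{sec:geq}\\
$\Mon$ & $\Exp$ & $\MWEU$ & \ref{sec:mon}\\
$\HGEq^{\exists}$ & $\MWU$ & $\MWE$ & \ref{sec:strategy}\\
$\Lock^{+}$ & $\MRes$ & $\MWEU$, after a restriction & \ref{sec:unnatural}\\
\hline
\end{tabular}
\caption{The separations proved in this paper.}
\label{tab:results}
\end{table}

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and treat clauses as sets of literals. A clause \emph{mentions} $x$ if it contains $x$ or $\ol{x}$. For a tuple $V$ of variables and a bit string $k$ of the same length, $[V\ne k]$ is the clause over $V$ falsified exactly by $V=k$. Thus $[u\neq 0]$ is $u$, and $[u\ne 1]$ is $\ol{u}$. The all-zero assignment is $\zero$.

\subsection{Quantified Boolean Formulas}

A QBF consists of a quantifier prefix and a set of clauses over the quantified variables. An existential and a universal player assign their variables in the order of the prefix, from left to right. The QBF is false if the universal player has a strategy that always falsifies some clause.

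\subsection{Proof systems}

A system $P$ \emph{simulates} $Q$ if $Q$-refutations can be turned into $P$-refutations of the same formula with polynomial growth in size. It is \emph{strictly stronger} if this can be done in polynomial time and $Q$ does not simulate $P$. Two systems are \emph{incomparable} if neither simulates the other. A system is \emph{natural}, or \emph{closed under restrictions}, if assigning some existential variables of a false QBF increases the minimum refutation size at most polynomially.

We need the rules of only two of the eight systems. $\QRes$ has resolution on existential pivots with non-tautological resolvents, and it may delete (\emph{reduce}) a universal literal if no existential variable of the clause is to its right. $\Exp$ applies propositional resolution to instances of the clauses. An instance is obtained from a total universal assignment falsifying the universal literals of the clause. These literals are deleted, and each existential variable is annotated with the values of the universal variables to its left. For the other systems, the following facts suffice.

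\begin{fact}[\cite{BWJ14,BCJ19}]\label{fact:order}
Each of $\QRes$, $\QURes$, $\LDQ$, $\LQU$, $\LQUp$ simulates $\QRes$ and is simulated by $\LQUp$. Each of $\Exp$, $\IR$, $\IRM$ simulates $\Exp$ and is simulated by $\IRM$.
\end{fact}

\begin{fact}[{\cite[Sections 3 and 4.1]{MS24}}]\label{fact:MS}
Neither $\LQUp$ nor $\IRM$ simulates $\MRes$. Also, $\MWU$ does not simulate $\MWE$.
\end{fact}

\subsection{The Merge Resolution proof system}

We use the systems as defined in \cite{MS24}, writing merge maps as graphs. A \emph{merge map} for a universal variable $u$ is a rooted directed acyclic graph with leaves labelled $0$, $1$ or $*$. Each inner node queries an existential variable left of $u$, and has an outgoing $0$-edge and $1$-edge. An assignment $\gamma$ determines a path from the root of a map $M$ to a leaf, whose label is $M(\gamma)$. The \emph{submap} at a node consists of everything reachable from that node. A map consisting of a single leaf is \emph{trivial} if the label is $*$, and \emph{constant} otherwise.

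\begin{defi}
A \emph{line} consists of a clause over existential variables and a merge map $M^u$ for each universal variable $u$. The system $\MRes$ has two rules.
\begin{enumerate}
\item \emph{Axiom.} From a clause $A$ of the formula, derive its existential part. The map $M^u$ is the constant $b$ if $A$ contains $[u\ne b]$, and is trivial if $A$ does not mention $u$.
\item \emph{Resolution.} From $L_0=(C_0,\{M_0^u\})$ and $L_1=(C_1,\{M_1^u\})$ with $x\in C_0$ and $\ol{x}\in C_1$, derive the clause $(C_0\setminus\{x\})\cup(C_1\setminus\{\ol{x}\})$. Each $M^u$ must be obtained in one of these ways:
\begin{enumerate}
\item[(R1)] $M_a^u$ is trivial for some $a$, and $M^u=M^u_{1-a}$;
\item[(R2)] $M_0^u$ and $M_1^u$ are isomorphic, and $M^u$ is one of them;
\item[(R3)] $x$ is left of $u$, and $M^u$ has a new root querying $x$ whose $b$-edge leads to the root of $M_b^u$, for $b=0,1$. Nodes common to $M_0^u$ and $M_1^u$ stay shared.
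\end{enumerate}
\end{enumerate}
\emph{Existential weakening} adds an existential literal to a clause that does not contain its complement. \emph{Strategy weakening} replaces a trivial map by a constant one. Adding the former, the latter, or both to $\MRes$ gives $\MWE$, $\MWU$ and $\MWEU$ respectively.
\end{defi}

A refutation $\Pi$ ends in a line with the empty clause, and its size is its number of lines. We write $M^u_L$ for the map for $u$ at line $L$, $M^u_\Box$ for the map at the last line, and $\Pi_L$ for the sub-derivation of $L$. A line creates at most one node for each $u$, so no map has more nodes than $\Pi$ has lines. Every variable queried in $M^u_L$ is a pivot in $\Pi_L$.

Our lower bounds allow tautological resolvents, and our upper bounds never produce them. The results therefore hold whether or not such resolvents are admitted.

\section{Limits of Merge Resolution}

In this section we prove that $\MWEU$ simulates neither $\QRes$ nor $\Exp$. We begin with the tools that all our lower bounds share.

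\subsection{Walks in refutations}

Fix an $\MWEU$ refutation $\Pi$ of a QBF $\Phi$. A \emph{walk} starts at a line and repeatedly moves to an antecedent until it reaches an axiom. It \emph{ends in} the clause of $\Phi$ used at that axiom. When it moves to $L_b$ at a resolution on $x$, it \emph{answers} $b$ for $x$. It \emph{follows} an assignment $\gamma$ if all its answers agree with $\gamma$. Walks start at the last line unless we say otherwise.

\begin{lem}\label{lem:walk}
Let $L'$ be a line on a walk that starts at $L$.
\begin{enumerate}
\item[(a)] Each literal in the clause of $L'$ is in the clause of $L$, or is falsified by an answer given between $L$ and $L'$.
\item[(b)] If $M^u_{L'}$ is non-trivial, then so is the map for $u$ at every line between $L$ and $L'$. In each step between them, either this map is unchanged up to isomorphism, or its root queries the pivot and it is replaced by the submap at the child given by the answer.
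\end{enumerate}
\end{lem}
\begin{proof}
The only literal that an antecedent can have in addition to those of its consequent is its pivot literal, and the answer falsifies it. This gives (a). For (b), suppose that an antecedent has a non-trivial map for $u$. Weakening, (R1) and (R2) pass this map on, up to isomorphism. Rule (R3) places it below a new root.
\end{proof}

We will often use the following consequences of (b). If the walk follows $\gamma$, then the non-trivial maps for $u$ along it are, up to isomorphism, the submaps at successive nodes of the path of $\gamma$ in $M^u_L$, with no node skipped. If such a walk ends in a clause containing $[u\ne b]$, then $M^u_L(\gamma)=b$. Finally, if any clause used in $\Pi_L$ contains $[u\ne b]$, then $M^u_L$ has a leaf labelled $b$.

A \emph{bias} $\pi$ gives each existential variable a number in the real interval from $0$ to $1$. The \emph{$\pi$-walk} answers $1$ at a pivot $x$ with probability $\pi(x)$. All answers are independent, including repeated answers for the same variable. In the same way, $\pi$ defines a random path from the root of a merge map $M$. Let $p_b(M)$ be the probability that this path ends at a leaf labelled $b$.

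\begin{lem}\label{lem:prob}
For $b\in\{0,1\}$, the $\pi$-walk from $L$ ends in a clause containing $[u\ne b]$ with probability at most $p_b(M^u_L)$. If it ends in a clause mentioning $u$ with probability $1$, then equality holds.
\end{lem}
\begin{proof}
We use induction on $\Pi_L$. The bound is clear at axioms, and weakening does not decrease $p_b$. At a resolution on $x$, put $\lambda_1=\pi(x)$ and $\lambda_0=1-\pi(x)$. Then $p_b(M^u)\ge \lambda_0p_b(M^u_0)+\lambda_1p_b(M^u_1)$. Indeed, this is an equality under (R2) and (R3), and it holds under (R1) because a trivial map has $p_b=0$. The last assertion follows from $p_0+p_1\le 1$.
\end{proof}

The next lemma compares the maps of two universal variables.

\begin{defi}
A universal variable $u$ is \emph{tied} to a universal variable $z$ if both of the following hold.
\begin{enumerate}
\item[(T1)] Every clause of $\Phi$ that contains the literal $z$ also contains the literal $u$.
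\item[(T2)] Either every clause of $\Phi$ mentions $z$; or $\Pi$ uses no strategy weakening and every clause of $\Phi$ that mentions $u$ also mentions $z$.
\end{enumerate}
\end{defi}

\begin{lem}[Synchronisation]\label{lem:sync}
Let $u$ be tied to $z$, and let $\pi$ be a bias.
\begin{enumerate}
\item[(a)] The $\pi$-walk ends in a clause containing both $\ol{z}$ and $u$ with probability at most $1-p_0(M^z_\Box)-p_1(M^u_\Box)$.
\item[(b)] Suppose that $p_0(M^z_\Box)+p_1(M^u_\Box)\ge 1$. Let $W$ be a walk that has positive probability under $\pi$ and ends in a clause containing $\ol{z}$. Then the first line on $W$ with $p_0(M^z)=0$ is also the first line on $W$ with $p_1(M^u)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $q(M)=0$ if $M$ is trivial, and $q(M)=1-p_1(M)$ otherwise. At a resolution step, with $\lambda_0,\lambda_1$ as above, we have
\begin{align}
q(M^u)&\ge \lambda_0q(M^u_0)+\lambda_1q(M^u_1),\label{eq:avg}\\
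q(M^u)&\ge q(M^u_{1-a})\qquad\text{if $M^u_a$ has no $1$-leaf.}\label{eq:noleaf}
\end{align}
Under (R1) and (R2), $q(M^u)$ is the larger of $q(M^u_0)$ and $q(M^u_1)$, which gives both inequalities. Under (R3), both follow from $q(M^u)=1-\lambda_0p_1(M^u_0)-\lambda_1p_1(M^u_1)$.

Let $\delta(L)=q(M^u_L)-p_0(M^z_L)$. Let $\varepsilon(L)$ be the probability that the $\pi$-walk from $L$ ends in a clause containing $\ol{z}$ and $u$. We show by induction that $\delta(L)\ge\varepsilon(L)$. For axioms this follows from (T1). A derived line $L$ falls into one of three cases.
\begin{enumerate}
\item[(i)] $L$ is a weakening of $L'$. By (T2), the map for $z$ is unchanged. The value $q(M^u)$ cannot decrease, so $\delta(L)\ge\delta(L')$. Also $\varepsilon(L)=\varepsilon(L')$.
\item[(ii)] $L$ is a resolvent, and $M^z$ comes from (R2) or (R3). Then $p_0(M^z)$ and $\varepsilon(L)$ are the $\lambda$-weighted averages of their values at the antecedents. By \eqref{eq:avg}, $\delta(L)\ge\lambda_0\delta(L_0)+\lambda_1\delta(L_1)$.
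\item[(iii)] $L$ is a resolvent, $M^z_a$ is trivial, and $M^z=M^z_{1-a}$. No clause used in $\Pi_{L_a}$ mentions $z$, so $\varepsilon(L_a)=0$ and the second alternative of (T2) holds. Hence all leaves of $M^u_a$ are labelled $*$. By \eqref{eq:noleaf}, $\delta(L)\ge\delta(L_{1-a})$. Also $\varepsilon(L)\le\varepsilon(L_{1-a})$.
\end{enumerate}
In each case $\delta(L)\ge\varepsilon(L)$ follows. Since $q\le 1-p_1$, this proves (a). It also shows that $\delta\ge0$ at every line.

Under the hypothesis of (b), $\delta=0$ at the last line. The map for $z$ is non-trivial throughout $W$, so in case (iii) the walk moves to $L_{1-a}$. In case (ii) it moves to some $L_b$ with $\lambda_b>0$. The three inequalities for $\delta$ therefore give $\delta=0$ at every line of $W$.

Let $L^*$ be the first line on $W$ with $p_0(M^z)=0$. It exists because $W$ ends in a clause containing $\ol z$. At earlier lines $q(M^u)>0$, and hence $p_1(M^u)<1$. If $W$ starts at $L^*$, the hypothesis gives $p_1(M^u_{L^*})=1$. Otherwise, let $L$ be the line preceding $L^*$ on $W$. Since $p_0(M^z)$ changes in this step, $L$ is in case (ii); say $L^*=L_b$. Then
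\[
0<q(M^u_L)=p_0(M^z_L)=\lambda_{1-b}\,p_0(M^z_{1-b})<p_0(M^z_{1-b})\le q(M^u_{1-b}).
\]
By \eqref{eq:noleaf}, $M^u_{L^*}$ has a $1$-leaf, so it is non-trivial. Since $q(M^u_{L^*})=0$, we get $p_1(M^u_{L^*})=1$.
\end{proof}

\subsection{A lower bound without existential weakening}\label{sec:pairs}

Several of our formulas begin with $n$ \emph{pairs} $P_i=(x_{i,0},x_{i,1})$ of existential variables. Let $X$ be the set of these variables. For $a\in\{0,1\}^n$, let $\alpha_a$ set $x_{i,a_i}=1$ and $x_{i,1-a_i}=0$ for every $i$.

\begin{defi}
$\Pairs_n$ has the prefix $\exists X\,\forall z\,\exists t_1,\dots,t_n$ and, for $i\in[n]$ and $b\in\{0,1\}$, the clauses
\[
F_i=x_{i,0}\vee x_{i,1}\vee z,\qquad
A_{i,b}=\ol{x_{i,b}}\vee\ol{z}\vee\ol{t_i},\qquad
B=\ol{z}\vee t_1\vee\dots\vee t_n .
\]
\end{defi}

The universal player wins by setting $z=1$ exactly when every pair has a true variable.

\begin{thm}\label{thm:pairs}
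$\Pairs_n$ has tree-like refutations of size $O(n)$ in $\QRes$ and in $\Exp$, but requires size at least $2^n$ in $\MRes$ and $\MWU$.
\end{thm}
\begin{proof}
In $\QRes$, reduce $z$ from $F_i$, and resolve with $A_{i,0}$ and $A_{i,1}$ to get $\ol{z}\vee\ol{t_i}$. Resolve these clauses with $B$ and reduce $\ol z$. The same resolutions work in $\Exp$, since the variables of $X$ have no annotations.

Every clause mentions $z$, so strategy weakening never applies. Take an $\MRes$ refutation and fix $a\in\{0,1\}^n$. A walk following an extension of $\alpha_a$ cannot end in any $F_i$, so $M^z_\Box(\alpha_a)=1$. The walk that answers $0$ on $X$ and $1$ on all $t_i$ ends in some $F_i$, so $M^z_\Box(\zero)=0$. Hence the path of $\alpha_a$ in $M^z_\Box$ has a last inner node. Say that it queries a variable of $P_j$.

Extend $\alpha_a$ to $\gamma$ by setting $t_j=0$, and $t_i=1$ for $i\ne j$. On the walk following $\gamma$, let $L$ be the first line whose map is the constant $1$, and let $C$ be its clause. The walk enters $L$ through a pivot in $P_j$, so $C$ mentions a variable of $P_j$. Moreover, $\gamma$ falsifies $C$.

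The derivation $\Pi_L$ uses no $F_i$, so all its pivots are among the $t_i$. By induction, each of its clauses is either some $\ol{x_{i,b}}\vee\ol{t_i}$, or has the form $\ell_1\vee\dots\vee\ell_n$ with $\ell_i\in\{t_i,\ol{x_{i,0}},\ol{x_{i,1}}\}$. If $C$ had the first form, then $i=j$ and $\gamma$ would satisfy $C$. So $C$ has the second form. Here $\ell_j\ne t_j$ because $C$ mentions $P_j$, and $\ell_i\ne t_i$ for $i\ne j$ because $\gamma(t_i)=1$. Thus $C=\bigvee_i\ol{x_{i,a_i}}$. The refutation contains all $2^n$ such clauses.
\end{proof}

\subsection{Advantage of Q-Res}\label{sec:geq}

The last proof relies on the exact shape of the derivable clauses, which existential weakening destroys. To handle weakening, we make the universal player name a true variable in each pair. This resembles the Equality formulas \cite{BBH19}. As in \cite{JM15}, interleaving the quantifiers keeps the formulas easy for $\QRes$.

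\begin{defi}
\emph{Guarded Equality}, $\GEq_n$, has the prefix $\exists X\,\forall z\,\forall u_1\exists t_1\cdots\forall u_n\exists t_n$ and, for $i\in[n]$ and $b\in\{0,1\}$, the clauses
\begin{align*}
F_i&=x_{i,0}\vee x_{i,1}\vee z\vee u_1\vee\dots\vee u_n,\\
A_{i,b}&=\ol{x_{i,b}}\vee\ol{z}\vee[u_i\ne b]\vee\ol{t_i},\\
B&=\ol{z}\vee t_1\vee\dots\vee t_n .
\end{align*}
\end{defi}

If some pair has no true variable, the universal player wins by setting all universal variables to $0$. Otherwise, the player sets $z=1$ and chooses each $u_i$ so that $x_{i,u_i}=1$.

\begin{lem}\label{lem:geq-easy}
$\GEq_n$ has $\QRes$ refutations with $O(n^2)$ steps.
\end{lem}
\begin{proof}
Reduce each $F_i$ to $x_{i,0}\vee x_{i,1}$. Let $B_i=\ol{z}\vee t_1\vee\dots\vee t_i$, so that $B_n=B$. Resolving $B_i$ with $A_{i,b}$ and reducing $u_i$ gives $\ol{x_{i,b}}\vee B_{i-1}$. These two clauses and $x_{i,0}\vee x_{i,1}$ give $B_{i-1}$. Finally, reduce $B_0=\ol z$.
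\end{proof}

$\QRes$ discards the literals $u_1,\dots,u_n$ of $F_i$ at once. In Merge Resolution they tie every $u_i$ to $z$. We show that, as a result, a line at which the map for $z$ has settled on $1$ must record the values of all the $u_i$.

\begin{lem}\label{lem:geq-hard}
$\GEq_n$ requires size at least $2^n$ in $\MWEU$.
\end{lem}
\begin{proof}
Take a refutation. Every clause mentions $z$, and only the clauses $F_j$ contain it positively, so each $u_i$ is tied to $z$.

Fix $a\in\{0,1\}^n$. For $i\in[n]$, let $\pi_i$ be the bias that is $1/2$ on each $x_{j,a_j}$, is $0$ on each $x_{j,1-a_j}$, is $1$ on $t_i$, and is $0$ on the other $t_j$. By Lemma~\ref{lem:walk}(a), the $\pi_i$-walk ends in some $F_j$ or in $A_{i,a_i}$. Lemma~\ref{lem:prob} gives
\begin{equation}\label{eq:key}
\Pr[\text{the $\pi_i$-walk ends in $A_{i,a_i}$}]=1-p_0(M^z_\Box).
\end{equation}
The biases $\pi_i$ and $\pi_n$ agree on all variables left of $u_i$. So $p_0$ and $p_1$ of maps for $z$ and $u_i$ are the same under both, and we compute them under $\pi_n$.

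Let $W$ be the walk following $\alpha_a$, with $t_n=1$ and all other $t_j=0$. It has positive probability under $\pi_n$ and ends in $A_{n,a_n}$. Let $L$ be its first line with $p_0(M^z)=0$.
\begin{itemize}
\item If $a_i=1$, then $A_{i,a_i}$ contains $\ol{u_i}$. By \eqref{eq:key} and Lemma~\ref{lem:prob}, $p_1(M^{u_i}_\Box)\ge1-p_0(M^z_\Box)$. Lemma~\ref{lem:sync}(b), applied with $\pi_n$, gives $p_1(M^{u_i}_L)=1$.
\item If $a_i=0$, then $A_{i,a_i}$ contains $\ol z$ and $u_i$. By \eqref{eq:key} and Lemma~\ref{lem:sync}(a), applied with $\pi_i$, we have $p_1(M^{u_i}_\Box)=0$. The map $M^{u_i}_L$ is trivial, or is isomorphic to a submap of $M^{u_i}_\Box$ that is reached with positive probability. So $p_1(M^{u_i}_L)=0$.
\end{itemize}
The path of $\zero$ in $M^{u_i}_L$ has positive probability. Hence $a_i=1$ if and only if $M^{u_i}_L(\zero)=1$. Thus $L$ determines $a$, and there are at least $2^n$ lines.
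\end{proof}

\subsection{Advantage of \texorpdfstring{$\Exp$}{forall-Exp+Res}}\label{sec:mon}

A circuit can be encoded as a QBF whose only countermodel is the function that it computes \cite{BCJ19}. As noted in \cite{BBMPS24}, using this directly against $\MRes$ would need lower bounds for general branching programs. We avoid that obstacle with a one-sided encoding, borrowed from monotone interpolation \cite{Kra97,Pud97,BCMS17}. It constrains even those paths of a merge map that no assignment follows.

Let $\Gamma$ be a monotone circuit of fan-in two, with inputs $X$, gates $V$ and output gate $o$. Each gate has the following \emph{up} and \emph{down} clauses.
\[
\begin{array}{lll}
\text{gate}&\text{up clauses}&\text{down clauses}\\[2pt]
v=a\wedge b\qquad&\ol a\vee\ol b\vee v& a\vee\ol v,\quad b\vee\ol v\\
v=a\vee b&\ol a\vee v,\quad\ol b\vee v\qquad& a\vee b\vee\ol v
\end{array}
\]

\begin{defi}
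$\Mon(\Gamma)$ has the prefix $\exists X\,\forall z\,\exists V$. Its clauses are $\ol z\vee\ol o$ and $\ol z\vee C$ for each up clause $C$, together with $z\vee o$ and $z\vee C$ for each down clause $C$.
\end{defi}

The universal player wins by setting $z$ to the output of $\Gamma$.

\begin{lem}\label{lem:mon-easy}
$\Mon(\Gamma)$ has $\Exp$ refutations of size $O(|V|)$.
\end{lem}
\begin{proof}
Expansion gives copies $v^0,v^1$ of each gate. The variables $v^0$ occur in the down clauses and in the unit clause $o^0$. The variables $v^1$ occur in the up clauses and in the unit clause $\ol{o^1}$. The inputs are common to both copies. Derive $\ol{v^0}\vee v^1$ for the gates in topological order. Each takes at most four resolutions, using the clauses of $v$ and the clauses already derived for the gates feeding it. The clause for $o$ contradicts the two unit clauses.
\end{proof}

\begin{lem}\label{lem:mon-hard}
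If $\Mon(\Gamma)$ has an $\MWEU$ refutation of size $m$, then the function $f$ computed by $\Gamma$ has monotone circuits of fan-in two and depth $O(\log^2m)$.
\end{lem}
\begin{proof}
For an input $\alpha$, let $G_\alpha$ be the subgraph of $M^z_\Box$ that keeps all $0$-edges, and keeps the $1$-edge of a node querying $x$ exactly when $\alpha(x)=1$. We claim that $f(\alpha)=1$ if and only if a $1$-leaf is reachable from the root in $G_\alpha$. Let $\gamma$ extend $\alpha$ by the true values of the gates.

If $f(\alpha)=1$, then $\gamma$ satisfies every clause containing the literal $z$. The walk following $\gamma$ thus ends in a clause containing $\ol z$. So $M^z_\Box(\alpha)=1$, and the path of $\alpha$ lies in $G_\alpha$.

If $f(\alpha)=0$, then $\gamma$ satisfies every clause containing $\ol z$. Use the bias that is $\alpha(x)/2$ on each input $x$ and $\gamma(v)$ on each gate $v$. Inputs occur only negatively in the clauses containing $\ol z$. So each such clause has an existential literal that the random walk never falsifies, and the walk cannot end in it. By Lemma~\ref{lem:prob}, $p_0(M^z_\Box)=1$. Every path from the root in $G_\alpha$ has positive probability, so none reaches a $1$-leaf.

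This proves the claim. The graph has at most $m$ nodes, and each entry of its adjacency matrix is a constant or an unnegated input. Repeated Boolean squaring decides reachability in monotone depth $O(\log^2m)$.
\end{proof}

We use the following strengthening, by G\"o\"os and Pitassi, of a theorem of Raz and McKenzie \cite{RM99}.

\begin{fact}[\cite{GP18}]\label{fact:GP}
There is an explicit family of functions on $n$ bits that has polynomial-size monotone circuits $\Gamma_n$, but requires monotone circuits of fan-in two to have depth $\Omega(\sqrt n)$.
\end{fact}

\begin{thm}\label{thm:incomparable}
Each of $\MRes$, $\MWE$, $\MWU$ and $\MWEU$ is incomparable with each of $\QRes$, $\QURes$, $\LDQ$, $\LQU$, $\LQUp$, $\Exp$, $\IR$ and $\IRM$.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:geq-easy} and~\ref{lem:geq-hard}, $\MWEU$ does not simulate $\QRes$. The formulas $\Mon(\Gamma_n)$ have polynomial-size $\Exp$ refutations by Lemma~\ref{lem:mon-easy}. They require size $2^{\Omega(n^{1/4})}$ in $\MWEU$ by Lemma~\ref{lem:mon-hard} and Fact~\ref{fact:GP}. So, by Fact~\ref{fact:order}, $\MWEU$ simulates none of the eight systems, and neither do its three subsystems. Conversely, by Facts~\ref{fact:order} and~\ref{fact:MS}, none of the eight simulates $\MRes$, and hence none simulates an extension of it.
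\end{proof}

\section{Weakenings, and closure under restrictions}

\subsection{Padding}

In \cite{MS24}, KBKF-lq is made easy by extra clauses that weaken some of its axioms and vanish under a restriction. We extend this idea so that derived lines can be weakened too, and so that arbitrary merge maps can be supplied.

\begin{defi}
For a QBF $\Phi$, the QBF $\Phi^+$ has three new outermost existential variables $h_0,h_1,h_2$ and the following clauses:
\begin{itemize}
\item $A\vee\ol{h_0}$ for each clause $A$ of $\Phi$, and the unit clause $h_0$;
\item $h_a\vee\ol{h_b}$ and $h_a\vee\ol{h_b}\vee\ell$, for all distinct $a,b\in\{0,1,2\}$ and all literals $\ell$ over the variables of $\Phi$.
\end{itemize}
The QBF $\Phi^\exists$ is defined in the same way, with $\ell$ ranging only over existential literals.
\end{defi}

Setting $h_0=h_1=h_2=1$ in either formula gives back $\Phi$.

A \emph{relaxed refutation} is like an $\MWEU$ refutation without tautological clauses, with three changes. First, maps are decision trees, and (R2) requires equal trees. Second, (R3) is used exactly when (R1) and (R2) do not apply; it still requires the pivot to be left of $u$. Third, strategy weakening may replace a trivial map for $u$ by any tree that has leaves in $\{0,1\}$ and queries existential variables left of $u$. The \emph{cost} of a relaxed refutation is its number of lines plus the number of distinct subtrees of its maps.

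\begin{lem}\label{lem:padding}
Suppose that $\Phi$ has $r\ge1$ universal variables and a relaxed refutation of cost $m$. Then $\Phi^+$ has an $\MRes$ refutation, and $\Phi^\exists$ has an $\MWU$ refutation, each of size $O(rm)$.
\end{lem}
\begin{proof}
Suppose that a line contains $\ol{h_a}$ and does not mention $h_b$. Resolve it with $h_a\vee\ol{h_b}\vee\ell$, and then with $h_b\vee\ol{h_a}$. For existential $\ell$, this adds $\ell$ to the clause and keeps all maps. So existential weakening is available for such lines.

For every $u$ and every subtree $\tau$ of a non-trivial map for $u$, we derive one line $K^u_\tau$. Its clause is $h_0\vee\ol{h_1}$. Its only non-trivial map is the one for $u$, which we call $N^u_\tau$. If $\tau$ is a leaf labelled $b$, use the axiom $h_0\vee\ol{h_1}\vee[u\ne b]$ in $\Phi^+$, or apply strategy weakening to $h_0\vee\ol{h_1}$ in $\Phi^\exists$. If $\tau$ queries $x$ and has subtrees $\tau_0,\tau_1$, add $x$ to $K^u_{\tau_0}$ and $\ol x$ to $K^u_{\tau_1}$ with the help of $h_2$. Then resolve on $x$ using (R3).

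We represent a relaxed line $(C,\{\tau^u\})$ by a line with clause $C\vee\ol{h_0}$. Its map for $u$ is trivial if $\tau^u$ is trivial, and is $N^u_{\tau^u}$ itself otherwise. To simulate an axiom, an existential weakening or a resolution, perform the corresponding step on the representing lines. Equal trees are represented by the same map, so no resolution is blocked. Each resulting map is isomorphic to the required one; under (R3), it is a new root above the same two maps. To simulate strategy weakening, leave the map trivial for the moment.

Now treat each $u$ with non-trivial $\tau^u$ in turn. Resolve $K^u_{\tau^u}$ with the current line on $h_0$, keeping $N^u_{\tau^u}$ by (R1) or (R2). Then resolve with $h_1\vee\ol{h_0}$. This installs the required map and changes nothing else. At the end we have derived $\ol{h_0}$, which we resolve with $h_0$.
\end{proof}

Both relaxed refutations below build trees that test whether every pair has a true variable. For a pair $P=(x,x')$ and a tree $\tau$, define
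\[
\chk(P;\tau)=\text{if $x$ then $\tau$, else (if $x'$ then $\tau$, else $0$)}.
\]
For a list of pairs, put $\chk(P_1,\dots,P_j;\tau)=\chk(P_1;\chk(P_2,\dots,P_j;\tau))$. In our uses, $\tau$ always has a $1$-leaf and the pairs are in the outermost block.

Let $C$ be a clause not mentioning $x$ or $x'$. Suppose that we have lines with clauses $C\vee\ol x$ and $C\vee\ol{x'}$, both with map $\tau$ for $z$. Suppose also that we have a line with clause $C\vee x\vee x'$ and map $0$ for $z$, called the \emph{exit}. Resolving on $x'$ and then on $x$ gives the clause $C$ with map $\chk(P;\tau)$ for $z$. We call this a \emph{check step} on $P$. It is never blocked, as the pivots are outermost. By existential weakening, subclauses of the three clauses suffice. In particular, one line with clause $C$ can supply the first two premises.

\subsection{Strategy weakening}\label{sec:strategy}

The separation for regular refutations in \cite{MS24} uses \emph{holes}: universal literals that are left out of the axioms and can be put back by strategy weakening. We introduce holes into $\GEq$. Without strategy weakening, the only source of the missing value is a clause that ties every $u_i$ to $z$.

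\begin{defi}
\emph{Guarded Equality with Holes}, $\HGEq_n$, has the prefix
\[
\exists X\,\forall w,z\,\exists t_0\,\forall u_1\exists t_1\cdots\forall u_n\exists t_n
\]
and, for $i\in[n]$ and $b\in\{0,1\}$, the clauses
\begin{align*}
F_i&=x_{i,0}\vee x_{i,1}\vee w\vee t_0, &
E_0&=w\vee z\vee\ol{t_0}\vee u_1\vee\dots\vee u_n,\\
A_{i,b}&=\ol{x_{i,b}}\vee\ol w\vee\ol z\vee[u_i\ne b]\vee\ol{t_i}, &
E_1&=\ol w\vee\ol z\vee\ol{t_0},\\
B&=\ol w\vee\ol z\vee t_0\vee t_1\vee\dots\vee t_n .
\end{align*}
\end{defi}

The winning strategy for $\GEq_n$, with $w=z$, also wins here.

\begin{lem}\label{lem:hgeq-easy}
$\HGEq_n$ has relaxed refutations of polynomial cost.
\end{lem}
\begin{proof}
Weaken the map for $z$ in each $F_j$ to $0$. From now on, $w$ and $z$ have equal maps at every line. Let $\tau=\chk(P_1,\dots,P_n;1)$.

Fix $i\in[n]$, and use $F_j$ as the exit for $P_j$. Starting from each of $A_{i,0}$ and $A_{i,1}$, perform check steps on $P_n,\dots,P_{i+1}$. Combine the two resulting lines by a check step on $P_i$, and continue with $P_{i-1},\dots,P_1$. This gives $t_0\vee\ol{t_i}$ with map $\tau$ for $w$ and $z$, and with trivial maps for all $u_j$, $j\ne i$.

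Check steps starting from $B$ give $t_0\vee\dots\vee t_n$ with map $\tau$ for $w$ and $z$, and with all other maps trivial. Resolving on $t_1,\dots,t_n$ needs only (R1) and (R2), and gives $t_0$. Check steps starting from $E_1$, with exit $E_0$, give $\ol{t_0}$ with map $\tau$ for $w$ and $z$. The final resolution on $t_0$ is allowed because every $u_i$ is right of $t_0$.
\end{proof}

\begin{lem}\label{lem:hgeq-hard}
$\HGEq_n$ and $\HGEq_n^\exists$ require size at least $2^n$ in $\MWE$.
\end{lem}
\begin{proof}
Take an $\MWE$ refutation of either formula. Each $u_i$ is tied to $z$, by the second alternative of (T2). For $\HGEq_n^\exists$, give $h_0,h_1,h_2$ the value $1$ in all biases and assignments, including $\zero$. Then the walks that we consider can only end in clauses coming from $\HGEq_n$.

Fix $a\in\{0,1\}^n$. Define $\pi_i$ as in the proof of Lemma~\ref{lem:geq-hard}, now for $0\le i\le n$. All these biases agree on the variables left of $w$ and $z$. The $\pi_0$-walk ends in $E_0$ or $E_1$, so Lemma~\ref{lem:prob} gives $p_0(M^w_\Box)=p_0(M^z_\Box)$. For $i\ge1$, the $\pi_i$-walk ends in some $F_j$ or in $A_{i,a_i}$. All of these clauses mention $w$. So the walk ends in $A_{i,a_i}$ with probability $1-p_0(M^w_\Box)=1-p_0(M^z_\Box)$. This is \eqref{eq:key}.

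The walk following $\alpha_a$, with $t_n=1$ and all other $t_j=0$, again ends in $A_{n,a_n}$. The proof of Lemma~\ref{lem:geq-hard} after \eqref{eq:key} therefore applies unchanged, and gives a line that determines $a$.
\end{proof}

\begin{thm}\label{thm:weakenings}
$\MWE$ and $\MWU$ are incomparable. Each is strictly stronger than $\MRes$, and $\MWEU$ is strictly stronger than each.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:padding} and~\ref{lem:hgeq-easy}, $\HGEq_n^\exists$ has polynomial-size $\MWU$ refutations. By Lemma~\ref{lem:hgeq-hard}, $\MWE$ therefore does not simulate $\MWU$. The other direction is in Fact~\ref{fact:MS}. Both systems contain $\MRes$ and are contained in $\MWEU$, so the remaining assertions follow.
\end{proof}

\subsection{Unnaturalness}\label{sec:unnatural}

The formulas $\HGEq_n^+$ are easy for $\MRes$ and restrict to $\HGEq_n$. This already shows that $\MWE$ is unnatural. For $\MWEU$ we exploit a different feature of padding: it can fill a hole with a map that queries a variable of the clause itself.

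\begin{thm}\label{thm:unnatural}
There is a family of QBFs with polynomial-size $\MRes$ refutations such that assigning three outermost existential variables yields a family requiring exponential-size $\MWEU$ refutations. Hence $\MRes$, $\MWE$, $\MWU$ and $\MWEU$ are all unnatural.
\end{thm}

The formula has one group of clauses for each outermost variable $x$. Every clause of the group contains $\ol x$, so a derivation that stays inside the group cannot build a map querying $x$. All clauses outside the group tie the group's universal variables together. Given a refutation, we will choose $x$ to be a variable that the map for $z$ reads late.

Let $n=2^e$ with $e\ge1$, and let $J=\{0,1\}^{2e}$. For $c\in\{0,1\}$, let $X^c$ consist of the pairs $P^c_k=(x^c_{k,0},x^c_{k,1})$, $k\in J$, listed in a fixed order. Put $X=X^0\cup X^1$. For $x\in X$, let $c(x)$ be the index of the half that does \emph{not} contain $x$. For $i\in[n]$ and $x\in X$, let $Y_i=(y_{i,r})_{r\in[2e]}$ and $U^x_i=(u^x_{i,r})_{r\in[2e]}$ be tuples of variables.

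\begin{defi}
$\Lock_n$ has the prefix
\[
\exists X\ \forall z\ \exists (s_x)_{x\in X}\ \forall (g_x)_{x\in X}\ \exists Y_1,\dots,Y_n\ \forall (U^x_i)_{x\in X,\,i\in[n]}\ \exists t_1,\dots,t_n .
\]
We use the abbreviations
\begin{gather*}
S=\bigvee_{x\in X}s_x,\qquad O_x=g_x\vee\bigvee_{i,r}u^x_{i,r},\qquad O=\bigvee_{x\in X}O_x,\\
I_x=\ol x\vee\ol{s_x}\vee\ol{g_x}\vee\bigvee_{x'\ne x}O_{x'},\qquad
D^x_{i,k}=I_x\vee[Y_i\ne k]\vee[U^x_i\ne k]\vee\ol{t_i}.
\end{gather*}
For each $x\in X$, the formula has the following \emph{$x$-clauses}, where $c=c(x)$, $i\in[n]$ and $k\in J$:
\[
D^x_{i,k}\vee x^c_{k,0}\vee x^c_{k,1}\vee z,\qquad
D^x_{i,k}\vee\ol{x^c_{k,0}},\qquad
D^x_{i,k}\vee\ol{x^c_{k,1}},\qquad
I_x\vee t_1\vee\dots\vee t_n .
\]
It also has the following clauses, for all $x\in X$, $c\in\{0,1\}$ and $k\in J$:
\[
O\vee x\vee\ol{s_x},\qquad
O\vee S\vee x^c_{k,0}\vee x^c_{k,1}\vee z,\qquad
O\vee S\vee\ol z .
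\]
\end{defi}

Since $|J|=n^2$, the formula has size polynomial in $n$. The universal player wins as follows. Set $z=1$ exactly when every pair has a true variable. If $x=s_x=1$ for some $x$, pick one such $x$, and set $g_x=1$ and $U^x_i=Y_i$ for all $i$. Set all remaining universal variables to $0$.

\begin{lem}\label{lem:lock-easy}
$\Lock_n$ has relaxed refutations of polynomial cost.
\end{lem}
\begin{proof}
Let $\tau_1=\chk(X^1;1)$ and $\tau_0=\chk(X^0;\tau_1)$. These trees have $O(n^2)$ distinct subtrees. We write $(C;\tau)$ for a line with clause $C$ and map $\tau$ for $z$.

Fix $x\in X$ and let $c=c(x)$. For $i\in[n]$ and $k\in J$, let $C$ be the existential part of $D^x_{i,k}$. It mentions no variable of $X^c$. The three clauses containing $D^x_{i,k}$ resolve to $(C;0)$. Two of them have a trivial map for $z$. Weaken these maps to the subtree of $\tau_c$ reached after passing the test of $P^c_k$. Perform a check step on $P^c_k$, with the remaining clause as the exit. Then perform check steps on the earlier pairs of $X^c$ in reverse order, with $(C;0)$ as the exit. We obtain $(C;\tau_c)$. In both $(C;0)$ and $(C;\tau_c)$, the maps for all variables other than $z$ are those of the three axioms.

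Let $\tau\in\{0,\tau_c\}$. For each $i$, resolve the $|J|$ lines $(C;\tau)$ along a complete binary tree on $Y_i$. Only the maps for $U^x_i$ differ among these lines, and $U^x_i$ is right of $Y_i$. This gives $(\ol x\vee\ol{s_x}\vee\ol{t_i};\tau)$, with trivial maps for $U^x_j$ whenever $j\ne i$. Resolve these $n$ lines with $I_x\vee t_1\vee\dots\vee t_n$, which needs only (R1) and (R2). Then resolve on the outermost variable $x$ with $O\vee x\vee\ol{s_x}$, whose map for $z$ is trivial. We have now derived $(\ol{s_x};0)$ and $(\ol{s_x};\tau_c)$.

If $c=1$, apply check steps on the pairs of $X^0$ to $(\ol{s_x};\tau_1)$, with exit $(\ol{s_x};0)$. Thus we have $(\ol{s_x};\tau_0)$ for every $x\in X$. Check steps using the clauses that contain $S$ give $(S;\tau_0)$. Finally, resolve on all the variables $s_x$. The maps for $z$ agree, and every other universal variable is right of these pivots.

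There are polynomially many lines. Apart from subtrees of $\tau_0$, each line introduces at most one new subtree for each universal variable. So the cost is polynomial.
\end{proof}

\begin{lem}\label{lem:lock-hard}
$\Lock_n$ requires size at least $2^n$ in $\MWEU$.
\end{lem}

We first deduce the theorem from these two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:unnatural}]
By Lemmas~\ref{lem:padding} and~\ref{lem:lock-easy}, $\Lock_n^+$ has polynomial-size refutations in $\MRes$, and hence in all four systems. Setting $h_0=h_1=h_2=1$ gives $\Lock_n$. By Lemma~\ref{lem:lock-hard}, this formula requires size at least $2^n$ in all four.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lock-hard}]
Suppose that $\Pi$ is a refutation with fewer than $2^n$ lines.

\medskip\noindent\emph{Choosing an assignment to $X$.}
Set exactly one variable of each pair to $1$, uniformly and independently. If a clause mentions variables from at least $n$ pairs, then all its $X$-literals are false with probability at most $2^{-n}$. So there is such an assignment $\alpha$ with the following property:
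\begin{equation}\label{eq:narrow}
\text{each clause of $\Pi$ whose $X$-literals are all false under $\alpha$ mentions fewer than $n$ pairs.}
\end{equation}

\noindent\emph{Choosing the group.}
A walk that follows $\alpha$ on $X$ and answers $0$ for all $s_x$ can only end in $O\vee S\vee\ol z$. Hence $M^z_\Box(\alpha)=1$. Call a node on the path of $\alpha$ in $M^z_\Box$ \emph{bad} if its submap outputs $0$ on $\zero$. If there are bad nodes, the last one is an inner node. It queries a variable that is true under $\alpha$, since otherwise the next node would also be bad. Let $x$ be this variable. If there is no bad node, let $x$ be any variable that is true under $\alpha$.

Write $c=c(x)$, $g=g_x$ and $u_{i,r}=u^x_{i,r}$. Every $x$-clause contains $\ol g$, and every other clause contains $O_x$. So each $u_{i,r}$ is tied to $g$.

\medskip\noindent\emph{Choosing the lines.}
Call an assignment $\beta=(\beta_1,\dots,\beta_n)$ to $Y_1,\dots,Y_n$ \emph{balanced} if each $\beta_i$ has exactly $e$ ones. For balanced $\beta$ and $j\in[n]$, let $\gamma_j$ extend $\alpha$ and $\beta$ by setting $s_x=t_j=1$, and all other $s$- and $t$-variables to $0$. Let $W_j(\beta)$ be the walk following $\gamma_j$. It ends in an $x$-clause, because $\gamma_j$ satisfies all other clauses. Let $L_j(\beta)$ be its first line at which the map for $g$ has no $0$-leaf.

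The sub-derivation of $L_j(\beta)$ uses only $x$-clauses. These contain $\ol x$ and do not contain $x$. Both properties are preserved by resolution on other pivots. They are also preserved by weakening, which cannot add $x$ to a clause containing $\ol x$. So $x$ is never a pivot in this sub-derivation, and the map for $z$ at $L_j(\beta)$ does not query $x$. By Lemma~\ref{lem:walk}(b), this map is trivial or is isomorphic to the submap at a node on the path of $\alpha$. That node is not bad, since the submap at any bad node queries $x$. In either case,
\begin{equation}\label{eq:z}
M^z_{L_j(\beta)}(\zero)\ne0 .
\end{equation}

Call a map for $u_{i,r}$ \emph{committed} if it has a path from the root to a $1$-leaf that never takes the $1$-edge of a node querying $y_{i,r}$. The next three claims show that $L_1(\beta)$ has $n$ committed maps, each of which reveals a bit of $\beta$.

\begin{clm}\label{clm:reveal}
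If the map for $u_{i,r}$ at $L_j(\beta)$ is committed, then $\beta(y_{i,r})=1$.
\end{clm}
\begin{proof}
Suppose that $\beta(y_{i,r})=0$. By Lemma~\ref{lem:walk}(b), $M^{u_{i,r}}_\Box$ is then committed as well. Take the bias that is $0$ on $y_{i,r}$, is $1$ on $t_i$, is $0$ on the other $t$-variables, and is $1/2$ elsewhere. The random walk ends in a clause containing $O_x$, or in one containing some $D^x_{i,k}$ with $k_r=0$. All these clauses contain the literal $u_{i,r}$. By Lemma~\ref{lem:prob}, $p_0(M^{u_{i,r}}_\Box)=1$. But no map queries a $t$-variable, so the path witnessing commitment has positive probability. This is a contradiction.
\end{proof}

\begin{clm}\label{clm:commit}
For each $i\in[n]$ there is an $r$ such that the map for $u_{i,r}$ at $L_i(\beta)$ is committed.
\end{clm}
\begin{proof}
Let $C$ be the clause of $L_i(\beta)$; it is falsified by $\gamma_i$. There are $2^e=n$ strings $k^*\in J$ with $k^*\le\beta_i$ bitwise. By \eqref{eq:narrow}, we can choose one such that $C$ does not mention the pair $P^c_{k^*}$. Obtain $\gamma'$ from $\gamma_i$ by setting $X$ to $\zero$ and $Y_i$ to $k^*$.

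The walk from $L_i(\beta)$ following $\gamma'$ ends in an $x$-clause $A$. By Lemma~\ref{lem:walk}(a), every existential literal of $A$ is in $C$ or is false under $\gamma'$. In particular, no such literal is true under both $\gamma_i$ and $\gamma'$. Looking at the $t$-variables, we see that $A$ contains $D^x_{i,k}$ for some $k$. If $k^*_r=1$, then $y_{i,r}$ is true under both assignments, so $k_r=1$. Thus $k\ge k^*$.

By \eqref{eq:z}, $A$ does not contain $z$. It therefore contains $\ol{x^c_{k,b}}$ for some $b$. This literal is true under $\gamma'$, so it is in $C$. Hence $k\ne k^*$, and there is an $r$ with $k_r=1$ and $k^*_r=0$. Now $A$ contains $\ol{u_{i,r}}$, so the map for $u_{i,r}$ at $L_i(\beta)$ outputs $1$ on $\gamma'$. Since $\gamma'(y_{i,r})=0$, this map is committed.
\end{proof}

\begin{clm}\label{clm:same}
If $\beta(y_{i,r})=1$, then the maps for $u_{i,r}$ at $L_1(\beta),\dots,L_n(\beta)$ are isomorphic.
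\end{clm}
\begin{proof}
Write $u=u_{i,r}$. Let $\pi_j$ be the bias that is $1/2$ on $X$ and on the $s$-variables, and agrees with $\gamma_j$ on the other existential variables. These biases differ only on the $t$-variables, so $p_0$ and $p_1$ of a map do not depend on $j$. All variables left of $g$ have bias $1/2$. So a map for $g$ has $p_0=0$ exactly when it has no $0$-leaf.

The $\pi_i$-walk ends in a clause containing $O_x$, and hence $g$, or in a clause containing $D^x_{i,\beta_i}$, and hence $\ol u$. By Lemma~\ref{lem:prob}, $p_0(M^g_\Box)+p_1(M^u_\Box)\ge1$.

For each $j$, the walk $W_j(\beta)$ has positive probability under $\pi_j$ and ends in a clause containing $\ol g$. By Lemma~\ref{lem:sync}(b), with $g$ in the role of $z$, the line $L_j(\beta)$ is the first on this walk with $p_1(M^u)=1$. By Lemma~\ref{lem:walk}(b), its map for $u$ is isomorphic to the first submap with $p_1=1$ along the path of $\gamma_j$ in $M^u_\Box$. This path does not depend on $j$.
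\end{proof}

\noindent\emph{Counting.}
Let $\beta$ be balanced. For each $i$, Claim~\ref{clm:commit} gives an $r_i$ such that the map for $u_{i,r_i}$ is committed at $L_i(\beta)$. By Claim~\ref{clm:reveal}, $\beta(y_{i,r_i})=1$. By Claim~\ref{clm:same}, the maps for $u_{1,r_1},\dots,u_{n,r_n}$ are then all committed at the single line $L_1(\beta)$.

Suppose that $L_1(\beta')=L_1(\beta)$ for a balanced $\beta'$. Claim~\ref{clm:reveal} gives $\beta'(y_{i,r_i})=1$ for every $i\in[n]$. Exactly a $2^{-n}$ fraction of the balanced assignments have this property. So $\beta\mapsto L_1(\beta)$ takes at least $2^n$ values, which contradicts the assumed size of $\Pi$.
\end{proof}

\begin{rem}\label{rem:taut}
The definition of existential weakening in \cite{MS24} forbids adding a literal whose complement is present. Among our lower bounds, only the derivation of \eqref{eq:z} uses this condition. If weakening were allowed to create tautologies, Theorems~\ref{thm:pairs}, \ref{thm:incomparable} and~\ref{thm:weakenings} would still hold, and $\HGEq_n^+$ would still show that $\MWE$ is unnatural. Our proof that $\MWEU$ is unnatural does not cover that variant.
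\end{rem}

\section{Conclusion and future work}

Merge Resolution was known to have an advantage over the strongest reduction-based and expansion-based resolution systems. We have shown that the weakest systems of both kinds also have an advantage over it, and that weakening does not change this. The two weakening rules add power in incomparable ways, but neither of them, alone or together, makes the system natural.

Two questions remain. The first is whether $\MWEU$ becomes natural when weakening may create tautologies (Remark~\ref{rem:taut}). The second concerns the test used to match strategies. Our random walks use the fact that isomorphic maps agree even on paths that give a variable two different values. Maps that merely compute the same function need not do so. The argument therefore does not apply to the systems of Chede and Shukla \cite{CS23}, which compare strategies semantically. It would be interesting to know whether those systems, without regularity, simulate $\QRes$ or $\Exp$.

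\end{document}
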